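# The probability of the onset of Starobinsky inflation in a closed loop quantum universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed universe with a low energy scale inflaton potential tends to recollapse before it can inflate. In loop quantum cosmology it bounces, and numerical examples show that Starobinsky inflation can begin after some cycles. We determine how often this happens, in the limit where the ratio $\varepsilon$ of the plateau height to the bounce density tends to zero. The solutions that have been cycling on the plateau since the infinite past have finite Liouville measure, so they carry a probability that needs no cutoff. For the Starobinsky potential we prove that the probability of more than $N$ e-folds tends to one for any $N=o(\varepsilon^{-2/3})$. For E-model $\alpha$-attractors with $\alpha\neq4/9$, the limiting probability of long inflation is $\min\{1,\frac32\sqrt\alpha\}$. For T-models it is zero. Up to a set of vanishing probability, the remaining universes cycle forever.

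## I. Introduction

Observations of the cosmic microwave background favor plateau potentials, such as the Starobinsky potential and the $\alpha$-attractors [1–3]. The plateau lies about thirteen orders of magnitude below the Planck density. A closed universe that starts at high density therefore usually recollapses before the potential matters, and classically it ends in a singularity [4].

In loop quantum cosmology (LQC) a bounce replaces the singularity [5]. Successive cycles can push the inflaton up its potential [6] and display hysteresis [7,8]. Gordon, Li and Singh [9] found numerical solutions of closed LQC in which Starobinsky inflation begins after such cycles. They also found solutions that did not inflate during the simulation, and interpreted these as cases of delayed onset. Motaharfar and Singh [10] showed numerically that dissipation brings on inflation in examples of this kind. These works leave open whether inflation is typical.

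The natural way to count solutions is the Liouville measure [11]. Its total mass is usually infinite, and the resulting probabilities depend on how it is regulated [12–15]. Page [16] avoided this in classical gravity by isolating a class of finite measure, the nonsingular solutions with a cosmological constant. In flat LQC one can instead postulate a uniform phase for the oscillating field before the bounce [17]. For the Starobinsky potential this gives, numerically, a bimodal distribution with one peak at short inflation and one near $10^8$ e-folds [18].

The goal of this paper is to compute the probability of onset in closed LQC, without dissipation. We show that the universes which are initially trapped in cycles on the plateau have finite measure. We then prove that, for the Starobinsky potential, the fraction that undergoes very long inflation tends to one as the inflationary scale is lowered. The uniform phase postulated in [17,18] is derived here from the recollapse. We also find that the conclusion depends on the potential: with a steeper wall, or no wall, a definite fraction never inflates.

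Several tools come from earlier work. The flat phase portrait, including its change at $\alpha=4/9$, was obtained by Alho and Uggla [19], and we rederive the part that we need. The reflection law is that of cosmological billiards [20], and the scaling solution on the wall is classical [21]. The final iteration follows the method of standard pairs [22].

Sec. II gives the equations, constructs the measure and states the theorem. Sec. III treats steep walls and T-models. Sec. IV treats the Starobinsky potential, and Sec. V summarizes. We set $\hbar$ and the speed of light to one. The letters $C,c$ denote positive constants independent of $\varepsilon$. No numerical simulation is used.

## II. Effective dynamics of a closed universe in loop quantum cosmology

### A. Equations of motion

The holonomy quantization [5,9] gives the constraint

$$
-\rho_c v\left[\sin^2(\lambda b-D)-\sin^2D+(1+\gamma^2)D^2\right]+\frac{p_\phi^2}{2v}+vU=0. \tag{2.1}
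$$

Here $v=2\pi^2a^3$, $D=\lambda/a$, $\rho_c=3/(8\pi G\gamma^2\lambda^2)$ and $\{b,v\}=4\pi G\gamma$. Write $U=U_0W(\chi)$ with $\chi=\sqrt{12\pi G}\,\phi$. The E-models have

$$
W=f^2,\qquad f=1-e^{-\kappa\chi},\qquad \kappa=\frac{2}{3\sqrt\alpha}. \tag{2.2}
$$

The Starobinsky potential is $\kappa=2/3$. We assume $\kappa\ne1$ throughout. The T-models have $W=\tanh^2(\chi/\chi_T)$ with a constant $\chi_T$.

Put $\varepsilon=U_0/\rho_c$, $\ell=\frac12\ln(1/\varepsilon)$ and $a_s^2=3/(8\pi GU_0)$. Measure time in units of $(24\pi GU_0)^{-1/2}$, and define

$$
V=(a/a_s)^3=e^y=q^{-3},\qquad \theta=\lambda b-D=\sqrt\varepsilon\,B \pmod\pi,
$$

$$
u=\dot\chi,\qquad P=Vu,\qquad h=\dot y,\qquad r^2=u^2+W,\qquad n=|\sin\theta|/\sqrt\varepsilon .
$$

The constraint and Hamilton's equations become

$$
n^2=r^2-k,\qquad h=\frac{\sin\theta\cos\theta}{\sqrt\varepsilon},\qquad \dot B=-u^2-\tfrac12k_y,\qquad \dot P=-\tfrac12VW', \tag{2.3}
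$$

where

$$
k(y)=q^2+\frac{D^2-\sin^2D}{\varepsilon},\qquad D^2=\frac{\varepsilon q^2}{\gamma^2}.
$$

The curvature term satisfies $k_y<0$ and $k+|k_y|+|k_{yy}|\le Cq^2$. The symplectic form is $\frac12S_{\rm dS}(d\chi\wedge dP+dB\wedge dV)$, where $S_{\rm dS}=\pi a_s^2/G$ is the de Sitter entropy of the plateau.

By *inflation* we mean expansion with equation of state $w<-1/3$, that is, $2u^2<W$. For E-models we also require $\chi>0$, so that a turnaround on the wall is not counted. Let $N$ be the supremum of the number of e-folds in a single inflationary interval of a solution.

### B. Cycles on the plateau

Set $F(V)=V^2(k-1)$ and $\Phi=F+V^2n^2$. The constraint reads

$$
P^2=\Phi+V^2(1-W). \tag{2.4}
$$

We have $F'=V(2k+k_y-2)$. With $x=2D$,

$$
\varepsilon\,\frac{d(2k+k_y)}{dD}=\tfrac83\gamma^2D+\tfrac13(4x+x\cos x-5\sin x)>0,
$$

by the inequality $3\sin x\le x(2+\cos x)$. Thus $2k+k_y$ decreases from $\infty$ to $0$ as $V$ grows. So $F$ rises from zero to a unique maximum $P_*^2$ at a volume $V_*$, where

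$$
V_*=(2/3)^{3/2}+O(\varepsilon),\qquad P_*=\frac{2}{3\sqrt3}+O(\varepsilon).
$$

This point is the Einstein static universe. For small $\varepsilon$, the expansion $k=q^2+\varepsilon q^4/(3\gamma^4)+\dots$ gives $-k_y\ge\frac23k$ at $V_*$. Hence $k(V_*)\ge3/2$.

Let $\mathcal C=\{V<V_*,\ |P|<P_*\}$. On an exactly flat plateau, this is the region of trapped cycles.

**Lemma 1.** *Suppose a solution lies in $\mathcal C$ at $\chi=L\ge0$, with $P^2>V_*^2[1-W(L)]$. In the time direction in which $\chi$ increases, it stays in $\mathcal C$ forever and $\chi\to\infty$. It passes through infinitely many bounces and recollapses and does not inflate.*

*Proof.* We have $d(P^2)/d\chi=-V^2W'\le0$, while (2.4) gives $F(V)\le P^2$. So $V$ stays away from $V_*$. The total loss in $P^2$ is then at most $V_*^2[1-W(L)]$, so $P$ stays away from zero. By (2.4), so does $V$. Hence the solution is global and $\chi\to\infty$.

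Since $u^2\ge k-1$, we have $-\dot B\ge F'/(2V)$, which is bounded below. The angle $\theta$ therefore rotates forever. Finally, $u^2\ge k-W>1/2$, so $2u^2>W$. ∎

Hysteresis can thus saturate. For an open set of data, inflation never begins.

### C. The measure and the main result

Let $\mathcal S$ be the set of solutions, modulo time translation, that lie in $\mathcal C$ at all sufficiently early times and have $\chi\to+\infty$ as $t\to-\infty$. These are the cyclic universes that arrive along the plateau.

The Liouville measure of a set of solutions is its symplectic area on a transverse section, with each solution counted once. It does not depend on the section [11]. We drop the factor $S_{\rm dS}/2$. On a section of constant $\chi$ or constant $P$, the measure is then $dB\,dV$.

**Proposition 2.** *The measure of $\mathcal S$ is finite:*

$$
|\mathcal S|=\frac2{\sqrt\varepsilon}\int_0^{V_*}\arcsin\min\Big\{1,\frac{\sqrt{\varepsilon(P_*^2-F)}}{V}\Big\}\,dV=2P_*\ell+O(1). \tag{2.5}
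$$

*Proof.* Let $\mathcal S_L$ consist of those solutions in $\mathcal S$ that remain in $\mathcal C$ until they first reach $\chi=L>0$. These sets increase to $\mathcal S$ as $L\to\infty$. Since $\dot P<0$ for $\chi>0$, a solution arriving from $+\infty$ has $P<0$, so the crossing is transverse.

By (2.4), the crossing points lie in $\{V<V_*,\ \Phi<P_*^2\}$. By Lemma 1, applied backward in time, they include

$$
\{V<V_*,\ d_L<\Phi<P_*^2-d_L\},\qquad d_L=V_*^2[1-W(L)].
$$

Letting $L\to\infty$ gives the integral.

The range $V<\sqrt\varepsilon P_*$ contributes $O(1)$. On the rest, use $x\le\arcsin x\le x+x^3$ and $P_*-CV^{2/3}\le\sqrt{P_*^2-F}\le P_*$. This gives $2P_*\ln(V_*/\sqrt\varepsilon P_*)+O(1)$. ∎

In physical units the measure is $S_{\rm dS}[\ln(\rho_c/U_0)+O(1)]/(3\sqrt3)$. Dividing by $|\mathcal S|$ defines a probability on $\mathcal S$.

**Theorem.** *Let $\varepsilon\to0$ with the function $W$ fixed.*

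*(a) For an E-model with $\kappa<1$, in particular the Starobinsky potential, $\operatorname{Prob}(N>N_\varepsilon)\to1$ whenever $N_\varepsilon=o(\varepsilon^{-\kappa})$.*

*(b) For an E-model with $\kappa>1$, $\operatorname{Prob}(N>N_0)\to1/\kappa$ for every fixed $N_0\ge0$. With probability tending to $1-1/\kappa$, the universe cycles forever and $N=0$.*

*(c) For a T-model, with probability tending to one, the universe cycles forever and $N=0$.*

## III. Onset of inflation for steep walls and T-models

Below, $M$ is a large cutoff that is held fixed as $\varepsilon\to0$. We write $o_M(1)$ for a quantity that tends to zero when first $\varepsilon\to0$ and then $M\to\infty$.

### A. Passage through a bounce and the start of slow roll

Where $u\neq0$ and $0<\theta<\pi$, put $\cos\theta=\tanh\zeta$, so that $n=e^\ell/\cosh\zeta$. A *free trajectory* has constant $P$, and $d\zeta=|d\chi|$ forward in time. It describes a massless field in flat LQC, with the bounce at $\zeta=0$. Define

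$$
E=(1+e^{-2\kappa\chi})\,n^{-2}+|P|^{-2/3}n^{-4/3},
$$

omitting the exponential for T-models.

**Lemma 3.** *Let a solution and a free trajectory agree at one end of an interval of $\chi$. Suppose $E\le\delta$ at both ends of the free trajectory, with $\delta$ small enough. Then the solution crosses the interval with $u^2=n^2[1+O(\delta)]$. The values of $(\zeta,\ln|P|)$, and their first derivatives with respect to their initial values, differ from the free ones by $O(\delta)$. The constants do not depend on the length of the interval.*

*Proof.* Since $V^2k$ is increasing, the constraint determines $V$ from $(\chi,\zeta,P)$ when $E$ is small. It gives $u^2=n^2[1+O(E)]$. By (2.3),

$$
\frac{d\zeta}{|d\chi|}=\frac{u^2+k_y/2}{n|u|}=1+O(E),\qquad \frac{d\ln|P|}{d\chi}=-\frac{W'}{2u^2}=O(E).
$$

The partial derivatives of these right sides with respect to $\zeta$ and $\ln|P|$ are also $O(E)$.

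On the free trajectory, each term of $E$ is comparable to a sum of two exponentials in $\chi$. Their exponents are nonzero because $\kappa\ne1$. Hence both $\sup E$ and $\int E\,|d\chi|$ are $O(\delta)$. A displacement of $(\zeta,\ln|P|)$ by at most one changes $E$ by a bounded factor. A continuity argument now gives the estimate for the values, and Gronwall's inequality gives it for the derivatives. ∎

**Lemma 4.** *Consider an E-model and fix $M,\delta>0$. Suppose that at some time the universe is expanding with $n\le M$, $P\ge P_*+\delta$ and $\chi\ge L$. For large $L$ and small $\varepsilon$, it then has $N\ge c\,e^{\kappa L}$, where $c$ depends only on $M,\delta,\kappa$.*

*Proof.* In the limiting system $W=1$, $\varepsilon=0$, the momentum $P$ is constant and $h^2=(P^2-F)/V^2>0$. The allowed data form a compact set of pairs $(u,q)$, once $q=0$ is included. Each of these solutions has $u,q\to0$. By continuous dependence, after a bounded time the true solution has $|u|,q\le1/4$ at some $\chi=L_1\ge L-C$.

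From then on, while $\chi\ge L_1-1$ and $|u|\le1/2$, we have $h\ge1/2$ and $0\le W'\le d:=2\kappa e^{-\kappa(L_1-1)}$. The equation $du/dy=-u-W'/(2h)$ gives

$$
|u|\le\tfrac14e^{-\Delta y}+d,\qquad \chi\ge L_1-\tfrac12-2d\,\Delta y .
$$

Both conditions therefore persist for $\Delta y<1/(4d)$, and $2u^2<W$ throughout. Thus $N\ge1/(12d)$. ∎

### B. Reflection from the wall

For an E-model and $\chi\ne0$, put

$$
\sinh\xi=\frac{u}{|f|},\qquad K=-\frac{W'}{2W}=\frac{\kappa}{1-e^{\kappa\chi}},\qquad \eta=\frac hr .
$$

Then $r=|f|\cosh\xi$ and $\eta^2=(1-k/r^2)(1-\varepsilon n^2)$. The exact equations are

$$
\frac{d\xi}{dy}=\frac K\eta-\tanh\xi,\qquad \frac{d\chi}{dy}=\frac{\tanh\xi}{\eta},\qquad \frac{d\ln r}{dy}=-\tanh^2\xi. \tag{3.1}
$$

Label the turning points $P=0$, $\chi<0$ by the sign of $h$ and by

$$
s=\ln n,\qquad Q=nV .
$$

Put $s_m=\ell\min\{1,2\kappa/(1+\kappa)\}$. For fixed $\delta>0$ we restrict to

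$$
\delta\ell\le s\le s_m-\delta\ell,\qquad \delta\le Q\le1/\delta. \tag{3.2}
$$

On this set $\chi=-s/\kappa+o(1)$, and the measure is

$$
dB\,dV=\frac{ds\,dQ}{|\cos\theta|}=[1+o(1)]\,ds\,dQ. \tag{3.3}
$$

Two legs of the solution leave each turning point, one in each time direction. Call a leg *inner* if $V$ initially decreases along it, and *outer* otherwise.

**Lemma 5.** *On the set (3.2), the inner leg reaches a point with $M/2\le n\le2M$ and $\chi\ge c\ell$. For $\kappa>1$ so does the outer leg. At these points*

$$
|P|_{\rm inner}=\frac{\kappa Q}{\kappa+1}+o_M(1),\qquad |P|_{\rm outer}=\frac{\kappa Q}{\kappa-1}+o_M(1). \tag{3.4}
$$

*Up to these points, $\chi$ is monotone along the leg and there is no inflation.*

*Proof.* By time reversal we may take $h>0$. Within a distance $M$ in $y$ of the turning point, (3.1) converges to the system with $K=\kappa$ and $\eta=1$. That system conserves $rV(\tanh\xi-\kappa)=-\kappa Q$, and it has $P=rV\tanh\xi$.

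On the inner leg $\xi\to-\infty$. On the outer leg $\xi\to+\infty$ if $\kappa>1$. So at distance $M$, Eq. (3.4) holds and $E=o_M(1)$.

Continue each leg freely. On the inner leg, $\ln n$ rises from $s$ to $\ell$ and then falls to $\ln M$, which it reaches at

$$
\chi=2\ell-(1+1/\kappa)s+O(1).
$$

On the outer leg it falls directly to $\ln M$, which it reaches at

$$
\chi=(1-1/\kappa)s+O(1).
$$

By (3.2), both values exceed $c\ell$. So $E=o_M(1)$ at these ends too, and Lemma 3 applies. ∎

### C. Proof of parts (b) and (c)

At the endpoints in Lemma 5, $V\le C/M<V_*$. If the past leg has $|P|<P_*-\delta$, Lemma 1 shows that the solution belongs to $\mathcal S$. The turning point is then the first one on that solution, so no solution is counted twice.

The past leg of an expanding turning point is the inner one. By (3.3) and (3.4), these turning points supply a subset of $\mathcal S$ of measure

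$$
P_*\,\frac{\kappa+1}{\kappa}\,s_m\,[1+O(\delta)+o(1)]. \tag{3.5}
$$

Let $\kappa>1$, so that $s_m=\ell$. Omitting the same relative errors, there are three classes.

| Turning point | Range of $Q/P_*$ | Future leg | Measure |
|---|---|---|---|
| expanding | $(1-1/\kappa,\ 1+1/\kappa)$ | $P>P_*$ | $2P_*\ell/\kappa$ |
| expanding | $(0,\ 1-1/\kappa)$ | $P<P_*$ | $P_*\ell(1-1/\kappa)$ |
| contracting | $(0,\ 1-1/\kappa)$ | $P<P_*$ | $P_*\ell(1-1/\kappa)$ |

We remove margins of width $\delta$ from each range of $Q$. The first class has $N\ge ce^{c\ell}\to\infty$ by Lemma 4. The other two cycle forever with $N=0$ by Lemmas 1 and 5. The three measures add up to $2P_*\ell$, which by Proposition 2 exhausts $\mathcal S$ asymptotically. Letting $\delta\to0$ proves (b).

For a T-model, use the section $\chi=0$, $P<0$, with the same coordinates $(s,Q)$. Take $\delta\ell\le s\le(1-\delta)\ell$ and $\delta\le Q\le P_*-\delta$, with both signs of $h$. These data have measure $2P_*\ell[1+O(\delta)+o(1)]$.

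By Lemma 3, the two legs reach $n\approx M$ at $|\chi|=s+O(1)$ and $|\chi|=2\ell-s+O(1)$, with $|P|=Q+o_M(1)$. Lemma 1 and its mirror image apply to the two ends. These solutions therefore belong to $\mathcal S$, cycle forever and never inflate. This proves (c). ∎

## IV. Starobinsky inflation in a closed FLRW universe in LQC

Now let $\kappa<1$. Then (3.5) equals $2P_*\ell$ to leading order, so almost all of $\mathcal S$ is reflected during expansion. The field rolls back along a scaling solution. It inflates only briefly, and then oscillates about the minimum until the universe recollapses.

We show that the recollapse randomizes the phase of the oscillation. A fixed fraction of the phases leads to long inflation, and the other phases repeat the process.

### A. The oscillating regime

For small $r$, write $u=r\cos\psi$ and $f=r\sin\psi$. Then

$$
\dot\psi=\kappa(1-r\sin\psi)+h\sin\psi\cos\psi .
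$$

Take $\theta$ near zero, so that $B>0$ in expansion and $B<0$ in contraction. With $R^2=B^2+q^2$, we have

$$
r^2=R^2+O(R^4),\qquad h=B+O(R^3),\qquad -\tfrac12k_y=\tfrac13q^2+O(R^4).
$$

Put $\tau=2\pi/\kappa$. Integrating (2.3) over one revolution gives the return map to the section $\psi=0$:

$$
B\mapsto B-\tau\Big(\frac{B^2}2+\frac{q^2}6\Big)+O(R^3),\qquad \ln q\mapsto\ln q-\frac{\tau B}3+O(R^2). \tag{4.1}
$$

After scaling $(B,q)$ by the initial value of $R$, the equations depend smoothly on that value. The remainders are thus Taylor remainders. They keep their order under $R\partial_B$ and $q\partial_q$, uniformly in $\varepsilon$.

To this order, (4.1) is the time-$\tau$ map of the closed dust universe,

$$
\dot B=-B^2/2-q^2/6,\qquad \dot q=-Bq/3 .
$$

That flow conserves $\mu=\ln(R^2/q^3)$. Let $T_+$ be the time since its big bang and $T_-$ the time until its big crunch. The cycloid solution gives

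$$
T_++T_-=3\pi e^\mu. \tag{4.2}
$$

On $\pm B\ge-R/2$, the function $T_\pm$ is smooth, homogeneous of degree $-1$ and comparable to $1/R$. It equals $2/R$ at $q=0$.

Use $(\mu,T)$ as coordinates, with $T=T_\pm$. The field $T\partial_T$ is $\pm T$ times the dust flow, and $\partial_\mu=-B\partial_B-q\partial_q-T\partial_T$. Both are bounded combinations of $R\partial_B$ and $q\partial_q$. Hence (4.1) becomes

$$
\mu\mapsto\mu+O(T^{-2}),\qquad T_\pm\mapsto T_\pm\pm\tau+O(T^{-1}), \tag{4.3}
$$

with remainders that keep their order under $\partial_\mu$ and $T\partial_T$.

### B. The flat classical limit

The *flat model* is the limit $\varepsilon=0$, $k=0$, in which $h=\pm r$.

Every expanding flat orbit tends to $\chi=u=0$. Indeed, $r^2$ decreases at the rate $2ru^2$, which bounds $\chi$ below. While $\chi\ge1$ and $u>0$, the velocity decays at least as $e^{-y}$ and $d\chi/dy\le u/f(1)$, which bounds $\chi$ above. LaSalle's invariance principle gives the claim.

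By time reversal, every nontrivial contracting orbit spirals out of the origin. These orbits form a circle.

In the flat model, $\mu=\ln(r^2V)$ and $T=2/r$. The remainders in (4.3) depend only on $T$ and are holomorphic for large $\operatorname{Re}T$. Iterate toward large $T$. The increments of $\mu$ are summable, and the derivative of each step in $T$ is $1+O(T^{-2})$. So the limits

$$
\ln J=\lim_j\mu_j,\qquad d\Theta=\lim_j dT_j
$$

exist. The invariant $J$ is analytic and proportional to $V$. The phase $\Theta$ is a $C^1$ coordinate on the circle of orbits, which has length $\tau$. Summing the increments gives

$$
\ln J-\mu=O(T^{-1}),\qquad \partial_T(\ln J-\mu)=O(T^{-2}),\qquad \frac{d\Theta}{dT}=1+O(T^{-1}). \tag{4.4}
$$

**Lemma 6.** *The circle of contracting flat orbits consists of two nonempty open sets $\mathcal A_\pm$ and at most two further points. On $\mathcal A_\pm$ we have $\chi\to\pm\infty$, $r\to\infty$ and $|u|/r\to1$.*

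*On $\mathcal A_-$, the limits $\sigma=\lim(\chi+\ln r)$ and $p=\lim V|u|>0$ exist, locally uniformly and with first derivatives. The function*

$$
g(\Theta)=\ln(p/J)-(1/\kappa-1)\sigma
$$

*is $C^1$, and the zeros of $g'$ are isolated in $\mathcal A_-$.*

*Proof.* Consider an excursion that leaves $\chi=0$ with speed $u_c$, and put $\varrho=\xi\operatorname{sign}\chi$. While the field moves outward, (3.1) with $\eta=-1$ gives

$$
\frac{d\varrho}{d|\chi|}=1-|K|\coth\varrho .
$$

Here $|K|$ decreases with $|\chi|$, to $\kappa<1$ on the left and to $0$ on the right. There are three possibilities.

1. The variable $\varrho$ reaches zero, and the field returns to $\chi=0$.
2. At some point $\tanh\varrho>|K|$. Then $\varrho$ grows linearly forever, and the field escapes.
3. The inequality $0<\tanh\varrho\le|K|$ holds for all $|\chi|$.

In the third case $\varrho$ is bounded at large $|\chi|$. The difference of two such solutions would grow exponentially, because $|K|/\sinh^2\varrho\ge(1-K^2)/|K|$ there. So each side has at most one of them.

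Excursions are ordered by $u_c$, and escape is an open condition. On the right, $u_c>1$ suffices for escape, since $r\ge u_c$ and $W<1$. On the left, put $x=|u|/r=d\ln r/d|\chi|$. As long as $x\ge(1+\kappa)/2$,

$$
1-x^2=W/r^2\le u_c^{-2}e^{-(1-\kappa)|\chi|}.
$$

For large $u_c$ this bound maintains itself. The field then escapes, with $\sigma=\ln u_c+O(u_c^{-2})$. Thus the escaping excursions on each side form a half-line $u_c>u_\pm$.

Each passage through $\chi=0$ increases $r^2$ by an amount that is bounded below along a given orbit, since $d(r^2)=2r|u|\,|d\chi|$. So no orbit returns infinitely often. This proves the first assertion.

On the left, $e^{\kappa\chi}$ and $e^{2\xi}$ satisfy an analytic system in $-\chi$ with a hyperbolic sink at the origin. The derivatives of $\chi+\ln r$ and $\ln(rV)$ along an orbit are analytic and $O(e^{2\xi})$. The limits therefore converge locally uniformly for complex $u_c$ near $(u_-,\infty)$. So their derivatives converge, and $g$ is analytic in $u_c$.

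The product $rV$ decreases during contraction, so $p\le CJ$ by (4.4). Since $\sigma\to\infty$ with $u_c$, the function $g$ is not constant. Finally, $u_c\mapsto\Theta$ is a diffeomorphism of $(u_-,\infty)$ onto $\mathcal A_-$. ∎

### C. Descent from the wall

Define $\chi_0>0$ by $K(-\chi_0)=(1+\kappa)/2$, and put

$$
Y=\kappa y-\chi-\xi .
$$

**Lemma 7.** *Consider a $C^1$ family of expanding solutions with parameter $z$. Suppose that initially $\chi<0$, $\xi\le0$, $\delta\ell\le\ln r\le(1-\delta)\ell$ and $rV\ge\delta$. Suppose also that $\xi$ and the $z$-derivatives of $(y,\chi,\xi)$ are initially bounded. Then the solutions reach $\chi=-\chi_0$, where uniformly as $\varepsilon\to0$,*

$$
V\to\infty,\qquad \xi\to\xi_0,\qquad \frac{d\xi}{dz}\to0,\qquad \kappa\frac{dy}{dz}-\frac{dY_{\rm initial}}{dz}\to0 .
$$

*The constant $\xi_0$ depends only on $\kappa$.*

*Proof.* While $\chi\le-\chi_0$ and $\eta$ is close to one, we have $\kappa\le K/\eta\le(3+\kappa)/4$. By (3.1), $\xi$ stays bounded. It passes $\xi_1=\operatorname{artanh}(\kappa/2)$ within a bounded interval of $y$, and stays above $\xi_1$ afterward. So $\chi$ reaches $-\chi_0$ within $\Delta y=O(\ell)$.

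Meanwhile $\ln r$ decreases at a rate at most one, and $d\ln(rV)/dy=\operatorname{sech}^2\xi\ge c$. By the time $\ln r$ has halved, $rV$ exceeds a positive power of $1/\varepsilon$. Consequently

$$
\varepsilon n^2=O(\varepsilon^c),\qquad k/r^2\le C(rV)^{-2/3}r^{-4/3}=O(\varepsilon^c)
$$

throughout. So $\eta-1$ and its first partial derivatives are $O(\varepsilon^c)$. This justifies the assumption on $\eta$, and it shows that the final volume diverges.

Until $\xi=\xi_1$ we also have $K-\kappa=O(\varepsilon^c)$, with its derivative. The system with $K=\kappa$, $\eta=1$ conserves $Y$. So $dY/dz$ changes by $o(1)$ in this stage, and the other variations stay bounded. The stage ends at some $\chi_1\le-c\ell$.

From there, use $\chi$ as the independent variable:

$$
\frac{d\xi}{d\chi}=K\coth\xi-\eta,\qquad \frac{dY}{d\chi}=(\kappa\eta-K)\coth\xi+\eta-1 .
$$

The first equation is uniformly contracting, because $\partial_\xi(K\coth\xi)\le-c$. For $\eta=1$, its solutions started at $\chi_1\to-\infty$ therefore converge to a single solution. Let $\xi_0$ be the value of that solution at $-\chi_0$. The distance of $\xi$ from it, and $\partial_z\xi$, are both $O(e^{-c(\chi-\chi_1)}+\varepsilon^c)$.

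Since $K-\kappa=O(e^{\kappa\chi})$, the change in $\partial_zY$ is at most

$$
C\int_{\chi_1}^{-\chi_0}\big(e^{\kappa\chi}e^{-c(\chi-\chi_1)}+\varepsilon^c\big)\,d\chi=o(1).
$$

The relation $\kappa y=Y+\chi+\xi$ completes the proof. ∎

### D. Equidistribution of the phase at recollapse

An *admissible family* consists of a sequence $\varepsilon\to0$ and, for each $\varepsilon$, a $C^1$ curve of solutions with parameter $z$ in a fixed compact interval $I$. We require that the solutions cross $\chi=-\chi_0$ in expansion, with

$$
V\to\infty,\qquad \xi\to\xi_0,\qquad \frac{d\xi}{dz}\to0,\qquad \frac{dy}{dz}\to\beta(z) \tag{4.5}
$$

uniformly, where $\beta$ is continuous and nowhere zero.

**Lemma 8.** *The solutions of an admissible family recollapse. Apart from two end pieces of length $o(1)$, the interval $I$ splits into intervals on each of which the flat labels $(\Theta,J)$ of the contracting solutions have the following properties, uniformly over the pieces:*

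1. *$\Theta$ sweeps $(0,\tau)$, up to $o(1)$ at the ends.*
2. *$d\Theta/dz$ is constant up to a factor $1+o(1)$.*
3. *$J\to\infty$ and $d\ln J/d\Theta\to0$.*

*Proof.* In this proof a prime means $d/dz$. Fix a large $T_0$. By (4.5), $q$ and $q'$ tend to zero at the initial crossing. The solutions thus converge, with first derivatives, to the flat orbit through $(-\chi_0,\xi_0)$. At a fixed crossing of $\psi=0$ with $T_+\approx T_0$, we get $\mu\to\infty$, $\mu'\to\beta$ and $T_+'\to0$.

Differentiating (4.3) shows that one revolution changes the variations by

$$
\Delta\mu'=O(T^{-3})\big(|T'|+T|\mu'|\big),\qquad \Delta T'=O(T^{-2})\big(|T'|+T|\mu'|\big). \tag{4.6}
$$

During expansion, $T=T_+$ increases by about $\tau$ per revolution. So $|\mu'|+|T'|/T$ grows by at most a factor $1+O(T^{-2})$ per revolution, and it remains bounded. The value of $\mu$ changes by $O(1/T_0)$ in total. Hence $B$ becomes negative after finitely many revolutions, at $T_+\approx\frac32\pi e^\mu$.

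Summing (4.6) up to that point gives $\mu'=\beta+O(1/T_0)+o(1)$ and $T_+'=O(\mu)$. By (4.2),

$$
T_-'=3\pi e^\mu\beta\,[1+O(1/T_0)+o(1)]. \tag{4.7}
$$

During contraction, $T=T_-$ decreases by about $\tau$ per revolution. Now $|T'|+T|\mu'|$ grows by at most a factor $1+O(T^{-2})$ per revolution, so it remains $O(e^\mu)$. Sum (4.6) down to the first crossing with $T_-\le T_0$. We find that (4.7) still holds there, and that

$$
\mu'=O(e^\mu/T_0^2)+O(1).
$$

At this crossing $q\to0$, so $(\mu,T_-)$ agrees with its flat counterpart up to $o(1)$, with first derivatives. Read off the labels $(\Theta,J)$ here. By (4.4), $J\to\infty$, $\Theta'$ obeys the formula (4.7), and

$$
d\ln J/d\Theta=O(T_0^{-2})+o(1).
$$

Cut $I$ wherever the number of revolutions up to this crossing changes. By (4.7), $T_-$ is strictly monotone on each piece, and each piece has length $O(e^{-\mu})$. On every piece except the two at the ends, $T_-$ sweeps the interval between $T_0$ and its image under the return map. On each piece, $\beta$ and $e^\mu$ are constant up to a factor $1+O(1/T_0)+o(1)$.

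Choose $T_0$ among the values of $T$ at which one fixed flat orbit, labelled $\Theta=0$, crosses the section. Letting $T_0\to\infty$ sufficiently slowly as $\varepsilon\to0$ gives the lemma. ∎

For sufficiently slow growth of $T_0$, continuous dependence also shows that the subsequent motion, up to any fixed value of $r$, is $C^1$-close to the flat motion with the same labels.

### E. Proof of part (a)

Fix $N_\varepsilon=o(\varepsilon^{-\kappa})$, and say that a solution *fails* if $N\le N_\varepsilon$. For an admissible family, take the upper limit as $\varepsilon\to0$ of the fraction of $I$ that fails. Let $\Lambda\in[0,1]$ be the supremum of this quantity over all admissible families. We claim that $\Lambda=0$.

Take an admissible family. For each $\varepsilon$, select the full piece from Lemma 8 with the largest failing fraction. On that piece, $\Theta$ is asymptotically uniform on the circle.

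*Phases in $\mathcal A_+$.* Let $\Theta$ lie in a compact subset of $\mathcal A_+$. At a sufficiently large fixed value of $\chi$, the solution is contracting with $n$ large and $P\ge cJ\to\infty$. Lemma 3 carries it through the bounce, until it is expanding with $n\approx M$ at $\chi=2\ell+O(1)$. Lemma 4 then gives

$$
N\ge c\,e^{2\kappa\ell}=c\,\varepsilon^{-\kappa}.
$$

For small $\varepsilon$, none of these solutions fails.

*Phases in $\mathcal A_-$.* Let $\Theta$ range over a compact interval in $\mathcal A_-$ that avoids $\Theta=0$ and the zeros of $g'$. Use $\Theta$ as the parameter. Each estimate in this step holds together with its first $\Theta$-derivative.

At $\chi=-M$, Lemma 6 gives

$$
\ln n+\chi=\sigma+o_M(1),\qquad \ln|P|=\ln p+o_M(1).
$$

Apply Lemma 3 from there to $\chi=M-2\ell/(1+\kappa)$. On the free trajectory $\zeta+\chi$ is constant, and at both ends $\ln n=\ell+\ln2-|\zeta|+o(1)$. At the far end, which lies after the bounce, this gives

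$$
\ln n-\chi=2\ell+2\ln2-\sigma+o_M(1).
$$

So $E=o_M(1)$ at both ends, as Lemma 3 requires.

At the far end we also have

$$
\xi=-\ln(2n)-\kappa\chi+o_M(1),\qquad y=\ln(p/n)+o_M(1).
$$

Thus $\xi$ is negative and bounded, $\ln r=2\kappa\ell/(1+\kappa)+O(1)$, and $rV\to\infty$. The hypotheses of Lemma 7 hold. Moreover,

$$
Y=\kappa\,[\ln J+g(\Theta)]+2(1-\kappa)\ell+\text{const}+o_M(1).
$$

We know that $d\ln J/d\Theta\to0$, and $M$ is arbitrary. Lemma 7 therefore shows that these solutions form a new admissible family, with $\beta=g'$. Its failing fraction is asymptotically at most $\Lambda$.

By Lemma 6, finitely many such disjoint intervals and one compact subset of $\mathcal A_+$ cover the circle up to arbitrarily small length. With $\nu=|\mathcal A_+|/\tau>0$, we obtain

$$
\Lambda\le(1-\nu)\Lambda .
$$

Hence $\Lambda=0$.

Finally, consider the expanding turning points with $s$ in the range (3.2) and

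$$
\delta\le Q\le\frac{2}{3\sqrt3}\,\frac{\kappa+1}{\kappa}-\delta .
$$

By (3.5) and Proposition 2, they account for a fraction $1-O(\delta)-o(1)$ of $\mathcal S$. At fixed $s$, they form a curve with parameter $Q$ that satisfies the hypotheses of Lemma 7, with $dY/dQ=\kappa/Q+o(1)$.

This curve is admissible, with $\beta=1/Q$, for every choice of $s=s(\varepsilon)$ in the allowed range. Its failing fraction therefore tends to zero uniformly in $s$. Integrating over $s$ with (3.3), and then letting $\delta\to0$, proves (a). ∎

## V. Summary

The cyclic universes that arrive along the plateau in closed LQC have finite Liouville measure. As the inflationary scale tends to zero, the probability that they undergo long inflation tends to $\min\{1,\frac32\sqrt\alpha\}$ for E-models and to zero for T-models. For the Starobinsky potential the limit is one, and the number of e-folds exceeds any bound that is $o\big((\rho_c/U_0)^{2/3}\big)$. This turns the numerical examples of [9] into a statement about asymptotically all of a canonical ensemble.

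The mechanism is reflection from the exponential wall. On the plateau, hysteresis can saturate, and a universe with too small a momentum cycles forever. A steep wall multiplies the momentum by $(\kappa+1)/(\kappa-1)$ during expansion, which frees a fraction $1/\kappa$ of the universes. A shallow wall frees asymptotically all of them. Each later recollapse then gives a new chance, with the same limiting probability $\nu$, of long inflation.

The result has several limitations.

- It is a limit theorem without a rate. For the mass used in [9], $\varepsilon\approx4\times10^{-13}$ and $\varepsilon^{-2/3}\approx2\times10^8$, which matches the upper peak found in flat LQC [18]. However, $\ell$ is only about $14$, so corrections to the probabilities need not be small.
- The measure is dominated by universes whose bounce volume is of order $1/\varepsilon$ in Planck units. The theorem says nothing about universes of Planck size.
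- As in [9], the model is homogeneous and isotropic, and the inflaton does not decay. Part (a) uses the last assumption during the oscillating regime, while parts (b) and (c) do not pass through that regime.
- The borderline case $\alpha=4/9$ is not treated.
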